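\documentclass[aps,prd,11pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts,bbm}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\f{\frac}
\def\mone{^{-1}}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title{\Large\bf All solutions of the Hamiltonian constraint of 3d Riemannian loop quantum gravity on a triangulated surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}\noindent
We solve the scalar constraint proposed by Bonzom and Freidel for three-dimensional Riemannian gravity, on every simplicial triangulation of every closed surface. Its Wheeler-DeWitt equation had been solved on triangular faces. On a face of any degree, we write the constraint as a difference of two Casimirs and show that each solution is a flat state plus explicit dimer states. On a closed surface, each solution is uniquely the sum of a flat state and a combination of Wilson loops around mutually non-adjacent faces. No growth condition on the spins is assumed. The Wilson loops carry only degenerate triangles. Up to them, the scalar constraint is equivalent to flatness at any genus.
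\end{abstract}

\maketitle

\section{Introduction}

Three-dimensional gravity without cosmological constant is a theory of flat connections \cite{witten}. Its loop quantization is under control when the dynamics is imposed in that form. Projecting the holonomy of each face onto the identity leads to wave functions on the moduli space of flat connections and to the Ponzano-Regge amplitudes \cite{ooguri,noui-perez}. This route is closed in four dimensions, where one must deal with the scalar constraint $\epsilon^{ij}{}_k E^a_iE^b_jF^k_{ab}$. It is thus a natural test of loop quantum gravity (LQG) to ask whether the quantum scalar constraint, imposed by itself in three dimensions, finds the flat connections.

Bonzom and Freidel \cite{BF} set up this test on the graph dual to a triangulation. They attached an operator $H_{v,f}$ to each face $f$ and each node $v$ on its boundary, and considered the Wheeler-DeWitt equations
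\be\label{wdw}
H_{v,f}\,\psi=0\qquad\text{for all pairs }(v,f)\;.
\ee
On a face with three links they obtained the three-term recursion on the 6j-symbol, and from it the flatness of that face. They left open the faces with more links, and the recovery of the flat connections on surfaces of arbitrary genus. There are two difficulties. On a face with $n$ links, each equation shifts $n-2$ spins at once and couples up to $3^{n-2}$ coefficients. Moreover, as we will see, the classical constraints of a face have curved solutions, even with non-degenerate triangles.

Here we solve \eqref{wdw} completely. On a single face of any degree, we find the following.
\begin{itemize}
\item $H_{v,f}$ is a difference of two Casimirs, built from the external legs of the face.
\item Two neighbouring constraints obey an explicit quadratic algebra.
\item Every solution is the sum of a flat state and of \emph{dimer states}, in which neighbouring legs are coupled to spin zero and the curvature is arbitrary.
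\end{itemize}
Our main result concerns a closed connected surface of any genus, with any simplicial triangulation. Let $\cK$ be the space of all solutions of \eqref{wdw}, with arbitrary spin network coefficients. Then
\be\label{main}
\cK=\cF\oplus\cL\;.
\ee
\begin{itemize}
\item $\cF$ is the space of flat states, on which every face holonomy is trivial in $\SO(3)$.
\item $\cL$ is the space of loop states, which are combinations of products of Wilson loops around mutually non-adjacent faces. In those spin networks every triangle has a side of length zero.
\item The flat part of a solution is given by an explicit formula, \eqref{defP}.
\end{itemize}
In particular, any solution agrees with a flat state on every spin network which contains at least one triangle with three non-zero sides.

Let us compare with earlier work. The analysis of \cite{BF} was extended to a negative cosmological constant in \cite{BDG}, again on faces of degree three. Bonzom and Livine \cite{BL} replaced the scalar constraint with matrix elements of the flatness constraint between spinors. Bonzom, Dupuis and Pan \cite{BDP} deformed those spinorial constraints, wrote them on faces of any degree, with constraints for each pair of links of the face, and related their solutions by Pachner moves. To our knowledge this is the most complete result in this line, but it concerns different operators and does not determine the kernel of the scalar constraint. Bonzom and Dittrich \cite{BD} computed the classical algebra of closely related constraints. Thiemann's quantization \cite{thiemann} uses a graph-changing operator, which we do not consider. That degenerate loop states solve the scalar constraint has been known in the continuum since Jacobson and Smolin \cite{JS}, see \cite{ezawa} for three dimensions. What is new in \eqref{main} is that the list is exhaustive.

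Some of our tools are borrowed. Treating a cycle with legs as a spin chain twisted by its holonomy is familiar from generalized trace functions \cite{EV}. The algebra of two intermediate Casimirs is the Racah algebra \cite{LL,GZ}. The dimer states are versions of the Majumdar-Ghosh states \cite{MG,AKLT}. The Wilson loop around a face is the usual way to move a vertex of the triangulation \cite{barrett-crane,noui-perez}.

Section \ref{sec:review} recalls the setting and introduces $\cF$ and $\cL$. In section \ref{sec:casimir} we rewrite the Hamiltonian and derive its algebra. We solve the equations of one face in section \ref{sec:face}, and prove \eqref{main} in section \ref{sec:surface}.

\section{Review of the Hamiltonian on a single graph}\label{sec:review}

\subsection{Holonomies, fluxes and states}

Let $\Sigma$ be a closed connected surface, triangulated by a simplicial complex, and let $\Gamma$ be the dual graph. Its nodes are trivalent, and two nodes are joined by at most one link. Each face is bounded by a simple cycle of $n\geq3$ links, and two faces share at most one link. The third link at each node of a face is called a \emph{leg} of that face. The $n$ legs are distinct.

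Each link $e$ carries a holonomy $g_e\in\SU(2)$. By a \emph{polynomial} we mean a finite combination of products of Wigner matrix elements of the holonomies. The gauge invariant polynomials form an algebra $\cA$. It has an orthonormal basis of spin networks $s^j$, labelled by the admissible colorings $j=(j_e)$. We set $d_j=2j+1$.

A \emph{series} is a formal sum of Peter-Weyl modes with arbitrary coefficients. A \emph{state} is a gauge invariant series,
\be
\psi=\sum_j\psi(j)\,s^j\;.
\ee
This includes all gauge invariant distributions. The product $\langle\psi|a\rangle$ with a polynomial $a$ is a finite sum, and every linear form on $\cA$ comes from a state. The operators below change spins by bounded amounts, so they act on series.

The flux $X_{e,v}$ is the Hermitian generator of gauge transformations at the end $v$ of the link $e$. It is an angular momentum, $[X^\mu,X^\nu]=i\epsilon^{\mu\nu\lambda}X^\lambda$, with $X_{e,v}^2=j_e(j_e+1)$. If $e$ goes from $v$ to $v'$,
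\be\label{transport}
X_{e,v'}=-R(g_e)\,X_{e,v}\;,
\ee
where $R(g)$ is the rotation matrix of $g$. Holonomies always stand to the left of the fluxes they rotate. States satisfy the Gau\ss{} law $\sum_{e\ni v}X_{e,v}\,\psi=0$.

\subsection{The scalar constraint}

Take a face $f$ with nodes $v_1,\dots,v_n$. Let $e_i$ be the link from $v_i$ to $v_{i+1}$ and $g_i$ its holonomy, with labels extended periodically to $i\in\mathbb Z$. The constraint of \cite{BF} at $v_i$ compares the dot product of the fluxes of $e_{i-1}$ and $e_i$ with the same product after transport around the face,
\be\label{defH}
H_i\equiv H_{v_i,f}=X_{e_{i-1},v_i}\cdot X_{e_i,v_i}\;-\;X_{e_{i-1},v_{i-1}}\cdot R(g_{i+n-2}\cdots g_{i+1})\,X_{e_i,v_{i+1}}\;.
\ee
Up to an overall sign, this is the operator which is quantized in \cite{BF}. The factors in each term involve different links, so they commute and $H_i$ is symmetric. It is gauge invariant, and it preserves the spins of the legs.

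\subsection{Flat states and loop states}

Write the holonomy around $f$, based at $v_1$, as
\be
G=G_f=g_n\cdots g_1=p_0\,\unit+i\,\vec p\cdot\vec\sigma\;,\qquad p_0^2+\vec p^{\;2}=1\;.
\ee
A state is \emph{flat on $f$} if $\vec p\,\psi=0$. This allows $G=\pm\unit$, which is all one can ask since \eqref{defH} only involves the vector representation. It excludes derivatives of $\delta(\pm G)$. We denote by $\cF$ the space of states which are flat on all faces.

Let $I_f\subset\cA$ be the ideal of the elements which vanish whenever $G=\pm\unit$. Then
\be\label{flatdual}
\psi\ \text{is flat on}\ f\quad\Longleftrightarrow\quad\langle\psi|a\rangle=0\quad\text{for all }a\in I_f\;.
\ee
Indeed, use $G$ as a variable in place of $g_n$. Modulo the components $p^\mu$, a polynomial is of degree at most one in $p_0$. Hence any $a\in I_f$ is of the form $\sum_\mu p^\mu b_\mu$ with polynomials $b_\mu$. Conversely, the gauge average of any $p^\mu b$ lies in $I_f$.

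A \emph{loop coloring} is a coloring whose links of non-zero spin form the boundaries of a set, possibly empty, of mutually non-adjacent faces. Its spin network is a product of characters $\tr_{j_f}(G_f)$ over that set. We denote by $\cL$ the space of states supported on loop colorings.

Such a spin network is annihilated by all constraints. If $f$ is not in the set, consider the two links of $f$ at a node. The faces across them are adjacent to each other, so one of the two links has spin zero. Since \eqref{defH} is bilinear in their fluxes, it gives zero. If $f$ is in the set, all its legs have spin zero, and the claim follows from \eqref{HC} below. Hence $\cL\subset\cK$.

\section{The Hamiltonian as a difference of Casimirs}\label{sec:casimir}

\subsection{Transport of the legs}

Let $L_i$ be the flux of the leg at $v_i$, and $k_i$ its spin. We fix $k_1,\dots,k_n$ in this section and the next one. Define $u_1=\unit$ and $u_{i+1}=g_iu_i$ for all $i\in\mathbb Z$, so that $u_{i+n}=u_iG$. The legs, transported to $v_1$, are
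\be
J_i=R(u_i)\mone L_i\;,\qquad J_{i+n}=R(G)\mone J_i\;.
\ee
They have the following properties.
\begin{itemize}
\item Each $J_i$ is an angular momentum of spin $k_i$, and commutes with all functions of $g_1,\dots,g_n$.
\item $J_i$ and $J_l$ commute unless $i\equiv l$ modulo $n$.
\item Any $n$ consecutive $J_i$ are conjugate to the $L_i$ by a product of Wigner matrices $D^{k_i}(u_i)$. They therefore act on series as the standard generators on $V_{k_1}\otimes\dots\otimes V_{k_n}\otimes W$, where $V_k$ is the representation of spin $k$ and $W$ is a multiplicity space.
\end{itemize}
By the last property, finite-dimensional angular momentum theory applies to any $n$ consecutive $J_i$, although series are not normalizable. For instance, if the square of a sum of them annihilates a series, so does each component of that sum. We need three such sums,
\be
S_i=J_{i+1}+\dots+J_{i+n}\;,\qquad K_i=J_{i+1}+\dots+J_{i+n-1}\;,\qquad M_i=J_{i+2}+\dots+J_{i+n-1}\;.
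\ee

We claim that on gauge invariant states
\be\label{HC}
2H_i\,\psi=C_i\,\psi\;,\qquad\text{where}\quad C_i=J_i^2-K_i^2\;.
\ee
Set $Y_i=R(u_i)\mone X_{e_i,v_i}$. By \eqref{transport}, the Gau\ss{} law at $v_i$ reads
\be\label{gauss}
J_i\,\psi=(Y_{i-1}-Y_i)\,\psi\;.
\ee
Since $C_i$ does not depend on the base point, it is enough to take $i=0$. Summing \eqref{gauss} gives
\be
K_0\,\psi=-\bigl(X_{e_0,v_1}+R(g_{n-2}\cdots g_1)\mone X_{e_{n-1},v_{n-1}}\bigr)\psi\;.
\ee
The operator on the right commutes with $K_0$, which only involves the legs and $g_1,\dots,g_{n-2}$. We can thus square the relation. Similarly, the Gau\ss{} law at $v_0$ gives $J_0^2\psi=(X_{e_{n-1},v_0}+X_{e_0,v_0})^2\psi$. In the difference, the Casimirs of $e_0$ and $e_{n-1}$ cancel, and the cross terms are $2H_0$.

The advantage of $C_i$ is that it contains no derivative along the cycle. It commutes with all functions of $G$, including those which are not gauge invariant.

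It follows that flat states are solutions. For $a\in\cA$, equation \eqref{gauss} gives
\be
2H_i\,a=(J_i-K_i)\cdot S_{i-1}\,a=(J_i-K_i)\cdot\bigl(\unit-R(G)\mone\bigr)Y_{i-1}\,a\;,
\ee
which vanishes when $G=\pm\unit$. So $H_ia\in I_f$, and by \eqref{flatdual} a state which is flat on $f$ is annihilated by all $H_i$. Hence $\cF\subset\cK$.

\subsection{Its geometric meaning}

Classically, the $Y_i$ are the edges of the triangulation which leave the vertex dual to $f$, developed in a single frame. The constraint states that
\be
|Y_i-Y_{i-1}|=|Y_i-Y_{i-1+n}|\;.
\ee
In words, the tip of $Y_i$ is equidistant from the tip of $Y_{i-1}$ and from its image under the holonomy.

This does not force the holonomy to be trivial. For $n\geq5$, take $Y_i=(\cos i\varphi,\,\sin i\varphi,\,1)$ with $\varphi=2\pi/(n-2)$. Then $Y_{i-1+n}=Y_{i+1}$ and all $n$ constraints hold. The triangles are non-degenerate, yet the holonomy is a rotation by $2\varphi$, which is not the identity. No quantum solution corresponds to this configuration, as we will find. The reason is that a state annihilated by the constraints is also annihilated by their commutators.

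\subsection{The algebra of two neighbouring constraints}

Set $A=J_{i+1}$, $B=J_{i+n}$ and $M=M_i$. These are three commuting angular momenta, with sum $S=S_i$, and
\be
C\equiv C_i=B^2-(A+M)^2\;,\qquad C'\equiv C_{i+1}=A^2-(M+B)^2\;.
\ee
Both commute with $A^2$, $B^2$, $M^2$ and $S^2$. As $M$ is a vector operator for $K=A+M$, it obeys Dirac's identity\footnote{See \cite{CS}. Between equal spins of $K$ it is the projection theorem. Between spins which differ by one, with Casimirs $x$ and $x'$, it reduces to $(x-x')^2=2(x+x')$. Braces denote anticommutators.}
\be
\bigl[K^2,[K^2,M]\bigr]=2\{K^2,M\}-4K\,(K\cdot M)\;.
\ee
We contract it with $2B$. With $\Delta=B^2+M^2-A^2$, we have
\be
K^2=B^2-C\;,\quad 2B\cdot M=-\Delta-C'\;,\quad 2K\cdot M=\Delta-C\;,\quad 2B\cdot K=S^2-2B^2+C\;,
\ee
and the result is
\be\label{racah}
\bigl[C,[C,C']\bigr]=2S^2\Delta+4B^2C'-2(\Delta+S^2-2B^2)\,C-2\{C,C'\}-2C^2\;.
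\ee
A second relation follows by exchanging $A$ with $B$ and $C$ with $C'$. These are the relations of the Racah algebra \cite{LL,GZ}, written in terms of the constraints.

Every term in \eqref{racah} ends with a constraint, except $2S^2\Delta$. A series $\chi$ with $C\chi=C'\chi=0$ is therefore annihilated by $S^2(M^2+B^2-A^2)$ and by $S^2(M^2+A^2-B^2)$. Taking the sum and the difference,
\be
S^2M^2\chi=0\;,\qquad S^2(A^2-B^2)\chi=0\;.
\ee
Let $\cN_i$ be the space of series annihilated by the components of $M_i$. Since $M^2$ commutes with the components of $S$, we conclude that
\be\label{secondary}
C_i\chi=C_{i+1}\chi=0\quad\Longrightarrow\quad S_i^\mu\chi\in\cN_i\;,\quad\text{and}\quad S_i^\mu\chi=0\ \ \text{if}\ k_i\neq k_{i+1}\;.
\ee
Gauge invariance of $\chi$ is not needed here.

\section{The Wheeler-DeWitt equation on a face of arbitrary degree}\label{sec:face}

\subsection{Dimer states}

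Let $E_i=E_{i+n}$ be the projector onto spin zero for $J_i+J_{i+1}$. It is gauge invariant, commutes with functions of $G$, and vanishes unless $k_i=k_{i+1}$.

A \emph{pairing} $\Pi$ is a set of links of the face, no two of which meet, whose endpoints are exactly the nodes with $k_i>0$. Its links are called \emph{paired}, and the other links of the face are called \emph{free}. If some leg has spin zero, there is at most one pairing. Otherwise there are two for even $n$ and none for odd $n$. A \emph{dimer} of type $\Pi$ is a series which satisfies
\be
E_\Pi\,\chi=\chi\;,\qquad E_\Pi=\prod_{e_i\in\Pi}E_i\;.
\ee
When all legs have spin zero, the pairing is empty and every series is a dimer.

Dimer states solve the constraints of the face. If $e_l$ is free, $S_l$ is a sum of legs of spin zero and of terms $J_i+J_{i+1}$ with $e_i\in\Pi$, so it annihilates the dimer. At each node $v_i$, one of $e_{i-1}$ and $e_i$ is free. Since $S_{i-1}=J_i+K_i$ and $S_i=K_i+J_{i+n}$, in both cases $K_i^2\chi=J_i^2\chi$. As any dimer can be multiplied by a function of $\tr G$, dimer states are in general not flat.

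We will need to tell the two pairings apart. When $k_i>0$, there is an operator $\theta_i$ such that
\be\label{theta}
\theta_iE_{i-1}=E_{i-1}\;,\qquad\theta_iE_i=0\;.
\ee
If $E_{i-1}=0$ we take $\theta_i=0$, and otherwise if $E_i=0$ we take $\theta_i=1$. In the remaining case, $k_{i-1}=k_i=k_{i+1}=k$. The Temperley-Lieb relation for singlet projectors, $E_{i-1}E_iE_{i-1}=d_k^{-2}E_{i-1}$, then shows that $\theta_i=(1-d_k^{-2})\mone E_{i-1}(1-E_i)$ works. In particular, the images of $E_{i-1}$ and $E_i$ intersect trivially.

Define $\rho=0$ if there is no pairing, and $\rho=E_\Pi$ if there is one. If there are two, with $e_1\in\Pi$ and $e_2\in\Pi'$, define
\be
\rho=E_\Pi\,\theta_2+E_{\Pi'}(1-\theta_2)\;.
\ee
In each case $\rho$ is a projector onto the span of the dimers. It is gauge invariant and commutes with functions of $G$.

\subsection{Equivalence with flatness up to dimers}

The general solution on one face is as follows: \emph{for any state $\psi$ with leg spins $k_1,\dots,k_n$,}
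\be\label{local}
H_1\psi=\dots=H_n\psi=0\quad\Longleftrightarrow\quad(1-\rho)\,\psi\ \text{ is flat on }f\;.
\ee
We have already shown that flat states and dimer states are solutions. For the converse, let $\psi$ be a solution and $\chi=p^\mu\psi$ for some $\mu$. Note that $C_i\chi=0$ for all $i$. We show in three steps that $\chi$ is a sum of dimers. This gives $p^\mu(1-\rho)\psi=(1-\rho)\chi=0$, as required.

\emph{The curvature in terms of the $S_i$.} Let $\hat p$ be the matrix of the cross product with $\vec p$. Then $R(G)\mone-\unit=2(p_0+\hat p)\hat p$ and $\hat p^3=-\vec p^{\;2}\hat p$. From $S_i-S_{i-1}=(R(G)\mone-\unit)J_i$ we get
\be
(p_0-\hat p)(S_i-S_{i-1})=2\,\vec p\times J_i=-2\,J_i\times\vec p\;.
\ee
The cross product with $J_i$ acts on $\mathbb C^3\otimes V_{k_i}$ as $-i\,\vec s\cdot J_i$, where $\vec s$ are the matrices of spin one. The eigenvalues of $\vec s\cdot J_i$ are among $k_i$, $-1$ and $-k_i-1$. So it is invertible when $k_i>0$, and then
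\be\label{pS}
p^\mu=\sum_\nu Q_i^{\mu\nu}\,(S_i-S_{i-1})^\nu\;,
\ee
where the $Q_i^{\mu\nu}$ are polynomials in $J_i$, $p_0$ and $\vec p$.

\emph{Decomposition at one node.} Let $\cZ_i$ be the space of series in $\cN_i$ which are also annihilated by $J_i+J_{i+1}$. It lies in the image of $E_i$. We claim that, whenever $k_i>0$,
\be\label{split}
\chi=\alpha_i+\beta_i\;,\qquad\alpha_i\in\cZ_{i-1}\;,\quad\beta_i\in\cZ_i\;.
\ee
If $k_{i-1}=k_{i+1}=0$, then \eqref{secondary} gives $S_{i-1}\psi=S_i\psi=0$, and $\chi=0$ by \eqref{pS}. So assume that $k_{i-1}$ or $k_{i+1}$ is non-zero. Then
\be\label{NN}
\cN_{i-1}\cap\cN_i=\{0\}\;.
\ee
Indeed, an element of the intersection is annihilated by the components of $M_{i-1}-M_i=J_{i+1}-J_{i+n-1}$. It is annihilated by their commutators too, which are the components of $J_{i+1}+J_{i+n-1}$, and hence by both legs separately.

The spaces $\cN_{i-1}$ and $\cN_i$ are stable under $J_i$ and under functions of $G$. Applying \eqref{pS} and \eqref{secondary} to $\psi$ thus gives $\chi=\alpha+\beta$, with $\alpha\in\cN_{i-1}$ and $\beta\in\cN_i$. Next we apply \eqref{secondary} to $\chi$ itself. As $S_{i-1}$ preserves $\cN_{i-1}$, the components of $S_{i-1}\beta=S_{i-1}\chi-S_{i-1}\alpha$ lie in $\cN_{i-1}$. But
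\be
S_{i-1}\beta=(J_i+J_{i+1})\beta\;,
\ee
whose components lie in $\cN_i$. They vanish by \eqref{NN}, so $\beta\in\cZ_i$. In the same way, the components of $S_i\alpha=R(G)\mone(J_{i-1}+J_i)\alpha$ lie in both $\cN_i$ and $\cN_{i-1}$, so $\alpha\in\cZ_{i-1}$. This proves \eqref{split}. The decomposition is unique by \eqref{theta}.

\emph{Propagation around the face.} Suppose that $k_i$ and $k_{i+1}$ are both non-zero. Then
\be\label{ZZZ}
\cZ_i\cap(\cZ_{i-1}+\cZ_{i+1})=\{0\}\;.
\ee
For $n=3$, this holds because $M_{i-1}=J_{i+1}$ and $M_{i+1}=J_{i+3}$, so that $\cZ_{i\pm1}=\{0\}$. For $n\geq4$, if $k_{i-1},\dots,k_{i+2}$ are not all equal, one of the three spaces is trivial and \eqref{theta} suffices. If they are all equal, we identify every other leg with its dual, so that singlets become Kronecker symbols. An element of the intersection then satisfies
\be
\delta_{bc}\,Z_{ad}=\delta_{ab}\,U_{cd}+U'_{ab}\,\delta_{cd}\;,
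\ee
where each index takes at least two values. Choosing $a=d\neq b=c$ gives $Z_{aa}=0$. For $a\neq d$, the index choices $(a,a,a,d)$ and $(d,d,a,d)$ give $Z_{ad}=U_{ad}$ and $U_{ad}=0$. Hence $Z=0$, which proves \eqref{ZZZ}.

Comparing \eqref{split} at $i$ and $i+1$ gives $\beta_i-\alpha_{i+1}=\beta_{i+1}-\alpha_i$. By \eqref{ZZZ},
\be\label{propagate}
\alpha_{i+1}=\beta_i\;,\qquad\beta_{i+1}=\alpha_i\;.
\ee
If no leg has spin zero, $\beta_i$ depends only on the parity of $i$, and $\chi=\beta_0+\beta_1$. For even $n$, these are dimers of the two types. For odd $n$, periodicity gives $\beta_0=\beta_1\in\cZ_0\cap\cZ_1=\{0\}$.

If some leg has spin zero, consider a maximal run $k_l,\dots,k_m$ of non-zero spins. Then $\cZ_{l-1}=\cZ_m=\{0\}$. By \eqref{propagate}, the sequence $\beta_l,\beta_{l+1},\dots,\beta_m$ is $\chi,0,\chi,0,\dots$, and it must end with $0$. So either $\chi=0$, or every run has even length and $E_l\chi=E_{l+2}\chi=\dots=E_{m-1}\chi=\chi$. In the latter case $\chi$ is a dimer. This completes the proof of \eqref{local}.

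Let us draw some consequences.
\begin{itemize}
\item If some $k_i>0$ differs from both $k_{i-1}$ and $k_{i+1}$, the three constraints $H_{i-1},H_i,H_{i+1}$ already imply flatness, whatever the degree of the face. This is \eqref{secondary} combined with \eqref{pS}.
\item A triangular face with three non-zero legs has no pairing, and we recover the result of \cite{BF}. When the legs are $(k,k,0)$, the factorization on a 6j-symbol stated there must be supplemented with the dimer states.
\item We only used that the $L_i$ are independent angular momenta which commute with the variables of the cycle. So \eqref{local} holds for any simple cycle with at least three links in any graph, with $L_i$ the total flux of the other links at $v_i$.
\end{itemize}

\subsection{Dimer states in the spin network basis}

Call a link $e$ a \emph{mirror} of a coloring if, in each of the two faces containing $e$, the two neighbours of $e$ carry equal spins. The two triangles which share the edge dual to $e$ are then reflections of each other.

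For $e=e_i$, fix the spins of all other links. The admissible values of $j_e$ label a basis of intertwiners between the four links adjacent to $e$. On gauge invariant states, $E_i$ projects onto spin zero in the crossed channel, which separates the two legs from $e_{i-1},e_{i+1}$. This description is the same for the two faces containing $e$, and we write the projector $E_e$. It vanishes unless $e$ is a mirror. In that case it has rank one, and by the value of the 6j-symbol with a zero entry \cite{varshalovich}, its image has components proportional to $\pm\sqrt{d_{j_e}}$. None of them vanishes.

Hence, if $\phi$ is a dimer state of type $\Pi$ and $\phi(j)\neq0$, the following holds.
\begin{itemize}
\item[(D1)] Every paired link is a mirror of $j$.
\item[(D2)] $\phi(j')\neq0$ for any admissible $j'$ obtained from $j$ by changing the spin of one paired link.
\item[(D3)] There are at least two free links, and all free links carry the same spin.
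\end{itemize}
For (D3), note that at least $n/2$ links are free. Two successive free links either meet at a leg of spin zero, or are the two neighbours of a mirror.

\section{The Wheeler-DeWitt equation on a closed surface}\label{sec:surface}

We now prove \eqref{main}. It does not follow at once from \eqref{local}, because the flat and dimer parts of a solution on one face need not solve the constraints of the neighbouring faces. We first extract a globally flat part. We then show that the remainder is a sum of dimers on every face, and finally that it is a loop state.

\subsection{Extraction of the flat part}

For an integer $N\geq0$, consider the normalized Wilson loop
\be
w^f_N=\f{\tr_N(G_f)}{2N+1}\;,\qquad w_N^f-1\in I_f\;.
\ee
Let $\cB_f$ be the space of $a\in\cA$ which are orthogonal to all dimer states of $f$, for all leg spins. It is stable under multiplication by $w_N^f$ and under projection onto definite leg spins. Let $\psi\in\cK$. Applying \eqref{local} to each of its components with definite leg spins gives
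\be\label{BI}
\langle\psi|a\rangle=0\qquad\text{for }a\in\cB_f\cap I_f\;,
\ee
and therefore
\be\label{Bw}
\langle\psi|w^f_N\,a\rangle=\langle\psi|a\rangle\qquad\text{for }a\in\cB_f\;.
\ee

Take any $a\in\cA$, and let $c$ bound the spins which occur in it. Say that two integers $N,N'$ are \emph{separated} if $N$, $N'$ and $|N-N'|$ all exceed $2c$. If $f_1,f_2,f_3$ are the three faces at a node, then
\be\label{sep}
w^{f_2}_{N}\,w^{f_3}_{N'}\,a\in\cB_{f_1}\qquad\text{for separated }N,N'\;.
\ee
To see this, let $e$ and $e'$ be the links which $f_1$ shares with $f_2$ and $f_3$. In every spin network occurring in the product, $|j_e-N|\leq c$ and $|j_{e'}-N'|\leq c$, while the other links of $f_1$ have spins at most $c$. So neither $j_e$ nor $j_{e'}$ is repeated along $f_1$. But $e$ and $e'$ meet, so one of them is free in any pairing. By (D3), no dimer state has a component on such a spin network.

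Now consider
\be
\Phi(N_1,N_2,N_3)=\langle\psi|\,w^{f_1}_{N_1}w^{f_2}_{N_2}w^{f_3}_{N_3}\,a\rangle\;.
\ee
By \eqref{Bw} and \eqref{sep}, $\Phi$ does not depend on one of its arguments whenever the other two are separated. Take two separated pairs $(N_2,N_3)$ and $(N_2',N_3')$, and $N_1$ large enough. Then
\be
\Phi(0,N_2,N_3)=\Phi(N_1,N_2,N_3)=\Phi(N_1,N_2',N_3)=\Phi(N_1,N_2',N_3')=\Phi(0,N_2',N_3')\;.
\ee
So this number depends only on $a$ and on the link between $f_2$ and $f_3$. Moreover, $\Phi(N_1,N_2,N_3)$ also equals $\Phi(N_1,0,N_3)$ and $\Phi(N_1,N_2,0)$, so the number is the same for the three links at the node. As $\Gamma$ is connected, it is the same for all links. We can thus define a state $\cP\psi$ by
\be\label{defP}
\langle\cP\psi|a\rangle=\langle\psi|\,w^f_N\,w^{f'}_{N'}\,a\rangle\;,
\ee
where $f,f'$ are \emph{any} two adjacent faces and $N,N'$ are any separated integers.

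The linear map $\cP$ has three properties.
\begin{itemize}
\item $\cP\psi\in\cF$. For $a\in I_{f_1}$, evaluate \eqref{defP} on two faces $f_2,f_3$ which meet $f_1$ at a node. The product lies in $I_{f_1}$, and in $\cB_{f_1}$ by \eqref{sep}. The result is zero by \eqref{BI}.
\item $\cP\psi=\psi$ for $\psi\in\cF$, by \eqref{flatdual} and $w_N^f-1\in I_f$.
\item $\cP\psi=0$ for $\psi\in\cL$. In \eqref{sep}, $j_e$ and $j_{e'}$ are non-zero and different, so the three spins at the node are non-zero. This never happens in a loop coloring.
\end{itemize}
Hence $\cK=\cF\oplus\ker\cP$, with $\cL\subset\ker\cP$. It remains to show that $\ker\cP\subset\cL$.

\subsection{The remainder is a sum of dimers on every face}

From now on, $\psi\in\cK$ and $\cP\psi=0$. Fix a face $f$ and a link $e$ of it, and let $f'$ be the face across $e$. We first show that
\be\label{far}
\langle\psi|w^f_N\,a\rangle=0\qquad\text{if }E_e\,a=0\ \text{ and }\ N>2c\;,
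\ee
with $c$ a bound on the spins in $a$.

The point is that $w_N^fa\in\cB_{f'}$. Indeed, a dimer state of $f'$ in which $e$ is paired lies in the image of $E_e$, whereas $E_ew_N^fa=w_N^fE_ea=0$. A dimer state of $f'$ in which $e$ is free is orthogonal to $w_N^fa$ by (D3), since there $j_e>c$ exceeds all other spins along $f'$. So by \eqref{Bw} we may insert $w^{f'}_{N'}$ with $N'>N+2c$ without changing the left side of \eqref{far}. It then becomes $\langle\cP\psi|a\rangle=0$.

Next, let $a\in\cA$ have definite leg spins on $f$, with some $k_i>0$. Write $a=(1-\theta_i^\dagger)a+\theta_i^\dagger a$. By \eqref{theta}, the first term is annihilated by $E_{i-1}$ and the second by $E_i$. So \eqref{far} applies to both, and $\langle\psi|w_N^fa\rangle=0$ for large $N$. If in addition $a\in\cB_f$, then \eqref{Bw} gives $\langle\psi|a\rangle=0$.

The space $\cB_f$ has no component with all leg spins equal to zero, because all such states are dimers. Thus $\psi$ is orthogonal to the whole of $\cB_f$. Since $\cB_f$ contains $(1-\rho^\dagger)a$ for every $a$ with definite leg spins, we conclude that
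\be\label{alldimer}
\psi=\rho\,\psi=\sum_\Pi\psi_\Pi
\ee
for every face and every choice of its leg spins. Here $\psi_\Pi$ is a dimer state of type $\Pi$, and the sum has at most two terms.

\subsection{From dimers to loops}

We now use \eqref{alldimer} to constrain the support of $\psi$, that is, the set of colorings with $\psi(j)\neq0$. Call a node \emph{non-degenerate} if its three spins are non-zero. We first show that no coloring in the support has such a node.

Let $j$ be in the support, and let $v$ be a non-degenerate node of $j$. Choose two links at $v$, and let $f$ be the face which contains both. By \eqref{alldimer}, $\psi_\Pi(j)\neq0$ for some pairing $\Pi$ of $f$. As the leg at $v$ has non-zero spin, $\Pi$ contains one of the two links, say $e$, which is a mirror by (D1). So \emph{at a non-degenerate node of a coloring in the support, one of any two links is a mirror.}

More is true of this link $e$. Replace $j_e$ with any other non-zero admissible value, and call the new coloring $j'$. By (D2), $\psi_\Pi(j')\neq0$. If $\psi(j')\neq0$, one of the two other links at $v$ is a mirror of $j'$, by what we have just shown. If $\psi(j')=0$, the second pairing of $f$ must contribute at $j'$. It contains the other link of $f$ at $v$, which is then a mirror of $j'$.

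Let us call a link at $v$ \emph{flexible} if it is a mirror, and if after any change of its spin to another non-zero admissible value, one of the two other links at $v$ is a mirror. We have shown that one of any two links at $v$ is flexible. So at least two of the three links are flexible. Label the links $1,2,3$, in such a way that $2$ and $3$ are flexible.

For $a\neq b$ in $\{1,2,3\}$, denote by $j_{b|a}$ the spin of the link which follows $a$, away from $v$, along the face containing $a$ and $b$. The link $a$ is a mirror when $j_{b|a}=j_b$ for both $b\neq a$. Because two nodes are joined by at most one link, the $j_{b|a}$ are not affected when we change $j_1$, $j_2$ or $j_3$.

Suppose that $j_2$ can be changed to another non-zero value $j_2'$. After this change, link $3$ is not a mirror, since $j_{2|3}=j_2\neq j_2'$. So link $1$ is, which means that
\be\label{flex2}
(j_{2|1},\,j_{3|1})=(j_2',\,j_3)\;.
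\ee
Likewise, if $j_3$ can be changed to another non-zero value $j_3'$, then
\be\label{flex3}
(j_{2|1},\,j_{3|1})=(j_2,\,j_3')\;.
\ee
These equations are incompatible. So one of the two spins, say $j_2$, has no other non-zero admissible value. Its range, from $|j_1-j_3|$ to $j_1+j_3$, has at least two elements, and must therefore be $\{0,1\}$. This forces $(j_1,j_2,j_3)=(\f12,1,\f12)$.

Thus every non-degenerate node of $j$ carries the spins $\f12,\f12,1$. But then $j_3'=\f32$ is admissible, and \eqref{flex3} says that the node at the other end of link $1$ carries the spins $\f12,1,\f32$ in $j$. This is a contradiction, so $j$ has no non-degenerate node.

The links of non-zero spin of $j$ therefore form disjoint cycles, with a constant spin along each. Let $\gamma$ be one of them. Pick a node of $\gamma$, and let $f$ be the face which contains the two links of $\gamma$ at that node. The leg there has spin zero, so \eqref{alldimer} has a single term, $\psi=\psi_\Pi$, for these leg spins.

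Suppose that $\gamma$ is not the boundary of $f$. Follow it along $f$ to the first node $v_i$ where it leaves $f$. Then $k_{i-1}=0$, $k_i>0$ and $j_{e_i}=0$. So $e_{i-1}$ is free and $e_i$ is paired. By (D1) and (D2), we can change $j_{e_i}$ from $0$ to $1$ and remain in the support. This makes $v_i$ non-degenerate, which is impossible.

Every cycle thus bounds a face, and these faces are non-adjacent since the cycles are disjoint. So $j$ is a loop coloring and $\psi\in\cL$. This completes the proof of \eqref{main}.\footnote{Some hypothesis on the triangulation is needed. On the sphere made of two triangles, each face has two links and its two legs are the same link. Then \eqref{HC} reads $2H_i=L_1^2-L_2^2=0$, and every state is a solution.}

\subsection{The moduli space of flat connections}

Let us describe $\cF$ more concretely, for orientable $\Sigma$. On $\cF$, the operators $\f12\tr G_f$ are commuting involutions. So $\cF$ splits into sectors $\cF_\epsilon$, on which $G_f=\epsilon_f\unit$ with signs $\epsilon_f=\pm1$. The substitution $g_e\to-g_e$ changes the signs of the two faces adjacent to $e$. Hence, up to isomorphism, $\cF_\epsilon$ only depends on $\prod_f\epsilon_f$. When this product is $-1$, the sector describes flat $\SO(3)$ connections which do not lift to $\SU(2)$. We focus on the sector $\cF_+$, where all signs are $+1$.

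Let $I^+\subset\cA$ be spanned by the elements which vanish on $\{G_f=\unit\}$ for some $f$. If $a$ vanishes there, then $(1+\f12\tr G_f)\,a\in I_f$. It follows that $\cF_+$ is the space of states orthogonal to $I^+$.

The algebra $\cA$ is spanned by products of Wilson loops along disjoint simple curves which avoid the centers of the faces. This is seen by expanding spin networks in strands of spin $\f12$, and resolving the crossings with $\tr g\,\tr h=\tr gh+\tr gh\mone$. Moving a curve across the center of a face changes the product by an element of $I^+$. So $\cA/I^+$ is spanned by the isotopy classes of \emph{multicurves} on $\Sigma$, that is, of systems of disjoint simple curves with no contractible component.

The corresponding functions are linearly independent on $\cM=\Hom(\pi_1\Sigma,\SU(2))/\SU(2)$. For genus at least two, this is Theorem 1.1 of Charles and March\'e \cite{CM}. On the torus they are the constant and the functions $(2\cos(r\alpha+s\beta))^m$, with $\pm(r,s)$ primitive and $m\geq1$, which are distinguished by their highest Fourier modes. On the sphere there is only the empty multicurve. Consequently, $\cA/I^+$ is the algebra of polynomial functions on $\cM$, and
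\be
\cF_+\simeq\bigl\{\text{functions on the set of isotopy classes of multicurves of }\Sigma\bigr\}\;,
\ee
independently of the triangulation.

This space contains the images $a\mapsto\int_{\cM}\bar b\,a\,d\mu$ of the kinematical states $b\in\cA$ under the usual projector onto flat connections \cite{ooguri,noui-perez}, with $\mu$ any finite measure of full support. This integral is a positive definite product on $\cA/I^+$. So every element of $\cF_+$ agrees with such an image on any given finite set of spin networks.

We end with two further consequences of \eqref{main}.
\begin{itemize}
\item On a sphere with $F$ faces, the suitably based holonomies $G_f$ multiply to $\unit$, so only the sectors with $\prod_f\epsilon_f=1$ are present. Hence $\dim\cK/\cL=2^{F-1}$. Away from loop colorings, every solution is the spin network evaluation, times one constant for each parity class of the $2j_e$. With integer spins it is unique up to normalization. For the tetrahedron it is the 6j-symbol of \cite{BF}.
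\item Every square-integrable solution is a loop state. Indeed, $|w_{N'}^{f'}|\leq1$ and $w^f_N$ has norm $1/d_N$. So \eqref{defP} is bounded by $\|\psi\|\sup|a|/d_N$ for arbitrarily large $N$, and $\cP\psi=0$.
\end{itemize}

\section{Conclusion}

We have determined all solutions of the Wheeler-DeWitt equation of \cite{BF}, on any simplicial triangulation of a closed surface.
\begin{itemize}
\item On one face of any degree, the solutions are the sums of flat states and dimer states.
\item On the whole surface, they are the sums of a flat state and a loop state, in a unique way.
\item No separate diffeomorphism constraint is needed, as was anticipated in \cite{BF}, and the curved classical solutions of section \ref{sec:casimir} leave no trace.
\end{itemize}
The loop states are easily discarded. Each loop spin network is annihilated by all constraints, and the constraints are symmetric. The remaining spin networks therefore span an invariant space, and the solutions on that space are in one-to-one correspondence with the flat states.

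Several questions remain. We have found the space of physical states, but we have not derived the physical inner product from the $H_{v,f}$. The relation \eqref{racah} describes two neighbouring constraints of one face, and we have not computed structure operators for constraints on different faces. Our proof does not need them. The continuum limit, too, is only addressed through the fact that $\cF_+$ does not depend on the triangulation.

The method suggests two extensions. With a cosmological constant, the Racah algebra should be replaced by its $q$-deformation, which may allow one to solve the scalar constraint of \cite{BDG} beyond triangular faces. In four dimensions, \eqref{local} already applies to the cycles of the four-valent graphs used in \cite{bonzom4d}. It shows that imposing $H_{v,f}$ separately for each node and each cycle leaves only flat and dimer states on that cycle. A Hamiltonian for general relativity built from these operators should therefore impose fewer conditions, such as the sums over the faces at a node proposed in \cite{BF}.

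\end{document}
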